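\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ms}{\mathrm{SS}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{es}[teo]{Example}

\title{A Fourier transform for non-conic sheaves\\ and the Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Fourier--Sato transform of conic sheaves is the restriction of an equivalence between the derived categories of all sheaves on a real vector bundle and on its dual. No auxiliary variable and no localization is needed. We then construct a Weil representation of the real symplectic group on ordinary sheaves on a vector space, in which the new transform is the Weyl element.
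\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Fourier transform of sheaves goes back to the construction of microfunctions by M.~Sato, T.~Kawai and M.~Kashiwara (\cite{SKK}). It was developed by J.-L.~Brylinski, B.~Malgrange and J.-L.~Verdier (\cite{BMV}) and by M.~Kashiwara and P.~Schapira (\cite{KS90}). Its kernel is the constant sheaf on the set $\{\pr{x}{y}\le 0\}$, and it gives an equivalence between conic sheaves on a vector bundle $E$ and conic sheaves on $E^*$. Microlocalization is obtained by applying it to specialization.

This kernel, however, does not distinguish the points of a ray, so it is not invertible on sheaves which are not conic. The known remedies change the category. D.~Tamarkin (\cite{Ta08}) adds a real variable and obtains an equivalence between certain categories of sheaves on $E\times\RR$ and on $E^*\times\RR$; see also A.~D'Agnolo (\cite{DA14}) and M.~Kashiwara and P.~Schapira (\cite{KS16}). P.~Scholze (\cite{Sc25}) shows that this is the universal enlargement of the category of sheaves which carries an exponential local system. The affine Radon transform, studied by H.~Gao (\cite{Ga17}), is an equivalence between localized categories. The situation for the Weil representation is similar. Over a finite field it has a sheaf-theoretic version, due to P.~Deligne and to S.~Gurevich and R.~Hadani (\cite{GH07}), whereas the real version of D.~Tamarkin (\cite{Ta15}) acts on the enlarged category.

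Thus one is led to ask whether the Fourier--Sato transform extends to an equivalence between the \emph{ordinary} derived categories of sheaves on $E$ and on $E^*$, and whether the symplectic group acts on ordinary sheaves. We have not seen these questions stated as conjectures, and we know of no earlier answer to them. Here we answer both affirmatively. We also determine all the constructible kernels depending only on $\pr{x}{y}$ which give an equivalence, compute the effect of the transform on microsupports outside one hypersurface, and show that microlocalization is its specialization at infinity. What has to be given up is the exchange of convolution and tensor product, which no equivalence of ordinary sheaves can have (Remark \ref{rem:nogo}).

Two constructions are used. The first is ``the slab transform'', whose kernel is the constant sheaf on
$$
\{(x,y)\,;\,-1<\pr{x}{y}\le 1\}.
$$
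It is invertible because two half-open intervals of opposite types around the origin, one a dilate of the other up to its endpoints, meet in a half-open interval unless their lengths agree (Theorem \ref{thm:inversion}). It agrees with the Fourier--Sato transform on conic sheaves (Theorem \ref{thm:conic}), and it acts on convex bodies by polarity.

The second is ``the homogeneous model''. Ordinary sheaves on a vector space $V$ correspond to those objects of Tamarkin's category on $V^*\times\RR$ which are conic for the weights $(1,1)$. The homeomorphism $t\mapsto t|t|/2$ preserves Tamarkin's category and changes these weights to $(1,2)$, which are respected by all quadratic generating functions. This gives the Weil representation (Theorem \ref{thm:weil}). The point that needs proof is that its Weyl element is the slab transform (Theorem \ref{thm:compare}). The calculus of generating functions is Tamarkin's, and the passage from the big cell to the whole group is A.~Weil's (\cite{We64}).

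\

The sections are arranged as follows. Section \ref{sec:slab} contains the inversion formula and the classification of kernels. Microsupports and microlocalization are treated in Section \ref{sec:micro}, and the Weil representation in Section \ref{sec:weil}. The Appendix recalls, with proofs, what we use from the works of Tamarkin and Weil.

\section{The slab transform}\label{sec:slab}

Our reference for sheaves is \cite{KS90}, whose notations we follow. We fix a non-zero commutative ring $k$ of finite global dimension. An interval is called \emph{half-open} if it is homeomorphic to $[0,1)$. For such an interval $J$, a locally compact space $T$ and the projection $q:T\times J\to T$, we have
\begin{equation}\label{eq:halfopen}
Rq_!\,q^{-1}F\simeq 0\qquad (F\in D^+(k_T)),
\end{equation}
because $R\Gamma_c(J;k)=0$.

\subsection{An inversion formula}

Let $Z$ be a locally compact space, $E\to Z$ a real vector bundle of rank $n$ and $E^*$ its dual. We write $\ori$ for the orientation sheaf of $E$, which is also that of $E^*$, and for its inverse images. Let $p_1$ and $p_2$ be the projections of $E\times_ZE^*$. For an interval $J\subset\RR$, set
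$$
P_J=\{(x,y)\in E\times_ZE^*\,;\,\pr{x}{y}\in J\},\qquad
\Phi_J(F)=Rp_{2!}\big((p_1^{-1}F)_{P_J}\big).
$$
This is a functor from $D^+(k_E)$ to $D^+(k_{E^*})$ which preserves bounded complexes. We use the same symbol when $E$ and $E^*$ are exchanged. The Fourier--Sato transform of a conic object $F$ is $F^\wedge=\Phi_{(-\infty,0]}(F)$.

\begin{df}
The slab transform is the functor
$$
\FF=\Phi_{(-1,1]}:D^+(k_E)\longrightarrow D^+(k_{E^*}).
$$
\end{df}

\begin{es}
Let $E=\RR$. For every $x>0$ we have $\Phi_{(-\infty,0]}(k_{\{x\}})=k_{(-\infty,0]}$. In contrast,
$$
\FF(k_{\{x\}})=k_{(-1/x,\,1/x]},\qquad
\FF(k_{\{-x\}})=k_{[-1/x,\,1/x)},\qquad
\FF(k_{\{0\}})=k_{\RR}.
$$
\end{es}

\begin{teo}\label{thm:inversion}
Let $a,b>0$, and set $I=(-a,b]$ and $I'=[-a,b)$. For $F\in D^+(k_E)$ and $G\in D^+(k_{E^*})$ there are functorial isomorphisms
$$
\Phi_{I'}\Phi_I(F)\simeq F\otimes\ori\,[-n],\qquad
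\Phi_{I}\Phi_{I'}(G)\simeq G\otimes\ori\,[-n].
$$
In particular, $\FF$ is an equivalence $D^+(k_E)\simeq D^+(k_{E^*})$, and it restricts to an equivalence $D^b(k_E)\simeq D^b(k_{E^*})$.
\end{teo}

\begin{proof}
As in the usual proofs of inversion formulas (\cite{KS90}, \cite{Sch95}), we compute the stalks of the composed kernel. Set
$$
A=\{(x,x',y)\in E\times_ZE\times_ZE^*\,;\,\pr{x}{y}\in I,\ \pr{x'}{y}\in I'\},
$$
and let $q$ be the projection which forgets $y$. By base change and the projection formula, $\Phi_{I'}\Phi_I$ is the integral transform with kernel $K=Rq_!k_A$. The stalk of $K$ at $(x,x')$ is $R\Gamma_c(A_{x,x'};k)$, where $A_{x,x'}$ is the fiber of $A$.

Assume $x\ne x'$. There are three cases.
\begin{enumerate}
\item If $x$ and $x'$ are linearly independent, then $A_{x,x'}\simeq I\times I'\times\RR^{n-2}$.
\item If $x=0$ or $x'=0$, then $A_{x,x'}$ is homeomorphic to $I'\times\RR^{n-1}$ or to $I\times\RR^{n-1}$, because $0\in I\cap I'$.
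\item If $x\neq0$ and $x'=\lambda x$ with $\lambda\ne0,1$, then $A_{x,x'}\simeq(I\cap\lambda^{-1}I')\times\RR^{n-1}$. The first factor is $\lambda^{-1}I'$ for $\lambda>1$, and it is $I$ for $0<\lambda<1$. For $\lambda<0$ it is $(-a,b]\cap(b/\lambda,-a/\lambda]$, which has the form $(c,d]$ with $c<0<d$.
\end{enumerate}
In each case $A_{x,x'}$ has a half-open interval as a factor, and $K_{(x,x')}=0$ by \eqref{eq:halfopen}. Hence $K\simeq\delta_*\delta^{-1}K$, where $\delta$ is the diagonal embedding.

Over the diagonal, $A$ is the open subset $P_{(-a,b)}$ of $E\times_ZE^*$, whose fibers over $E$ are non-empty open convex sets. Therefore the morphism
$$
\delta^{-1}K\simeq Rp_{1!}k_{P_{(-a,b)}}\longrightarrow Rp_{1!}k_{E\times_ZE^*}\simeq\ori\,[-n]
$$
is an isomorphism on all stalks. This gives the first formula. The kernel of $\Phi_I\Phi_{I'}$ is the transpose of the kernel just computed, with $E^*$ in place of $E$, which gives the second one.
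\end{proof}

\subsection{Conic sheaves and functorial properties}

\begin{teo}\label{thm:conic}
For a conic object $F\in D^+(k_E)$, there is a functorial isomorphism $\FF(F)\simeq F^\wedge$.
\end{teo}

\begin{proof}
Consider the natural morphisms
$$
\Phi_{(-1,1]}(F)\longrightarrow\Phi_{(-\infty,1]}(F)\longrightarrow\Phi_{(-\infty,0]}(F).
$$
Their cones are $\Phi_{(-\infty,-1]}(F)$ and $\Phi_{(0,1]}(F)[1]$. We show that $\Phi_J(F)_y=0$ for these two intervals $J$ and for every $y\in E^*_z$, $z\in Z$.

This is clear for $y=0$. For $y\ne0$, let $T\subset E_z$ be the hyperplane $\{\pr{x}{y}=-1\}$ in the first case and $\{\pr{x}{y}=1\}$ in the second. The map $(x,\lambda)\mapsto\lambda x$ identifies $\{x\in E_z\,;\,\pr{x}{y}\in J\}$ with $T\times[1,\infty)$ and with $T\times(0,1]$, respectively. Since $F$ is conic, its restriction to this set is the inverse image of $F|_T$. We conclude by \eqref{eq:halfopen}.
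\end{proof}

\begin{prop}\label{prop:funct}
Let $F\in D^+(k_E)$.
\begin{itemize}
\item[(i)] The functor $\FF$ commutes with the inverse image by any change of base $Z'\to Z$.
\item[(ii)] For a morphism $f:E\to E'$ of vector bundles over $Z$, we have $\FF(Rf_!F)\simeq({}^tf)^{-1}\FF(F)$.
\item[(iii)] We have $\FF(F)\simeq Rp_{2*}R\Gamma_{P_{[-1,1)}}(p_1^{-1}F)$.
\end{itemize}
\end{prop}

\begin{proof}
Assertion (i) is the base change formula. In (ii), both sides are the transform of $F$ by the constant sheaf on $\{-1<\pr{f(x)}{y}\le1\}$.

For (iii), the functor $\Phi_{[-1,1)}:D^+(k_{E^*})\to D^+(k_E)$ has the right adjoint $F\mapsto Rp_{2*}R\Gamma_{P_{[-1,1)}}(p_1^!F)$. By Theorem \ref{thm:inversion}, this adjoint is also $F\mapsto\FF(F)\otimes\ori\,[n]$. It remains to use $p_1^!F\simeq p_1^{-1}F\otimes\ori\,[n]$.
\end{proof}

Note that the natural morphisms of sheaves on $\RR$ give a distinguished triangle
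\begin{equation}\label{eq:triangle}
\FF(F)\longrightarrow\Phi_{(-\infty,1]}(F)\longrightarrow\Phi_{(-\infty,-1]}(F)\xrightarrow{+1}.
\end{equation}

\begin{es}\label{es:polar}
Let $E=V$ be a vector space and $K\subset V$ a compact convex set containing the origin. Set $K^\circ=\{y\,;\,\pr{x}{y}\ge-1\text{ for all }x\in K\}$. For $F=k_K$, the last two terms of \eqref{eq:triangle} are direct images by proper maps with convex fibers. They are $k_{V^*}$ and $k_{V^*\setminus\mathrm{Int}K^\circ}$. Hence
$$
\FF(k_K)\simeq k_{\mathrm{Int}K^\circ}.
$$
This is the analogue for convex bodies of the formula $(k_\gamma)^\wedge\simeq k_{\mathrm{Int}\gamma^\circ}$ for a closed convex proper cone $\gamma$.
\end{es}

\subsection{Uniqueness of the kernel}

In this subsection $k$ is a field and $V$ is a vector space of dimension $n\ge1$. For $L\in D^b(k_\RR)$, let $\Phi_L:D^b(k_V)\to D^b(k_{V^*})$ be the transform whose kernel is the inverse image of $L$ by the pairing $V\times V^*\to\RR$.

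\begin{teo}\label{thm:unique}
Let $L$ be $\RR$-constructible. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Phi_L$ is an equivalence.
\item[(b)] $\Phi_L$ is fully faithful.
\item[(c)] $L$ is a shift of $k_{(-a,b]}$ or of $k_{[-a,b)}$, for some $a,b>0$.
\end{itemize}
\end{teo}

\begin{proof}
By Theorem \ref{thm:inversion}, we only have to derive (c) from (b). Fix $x\in V\setminus\{0\}$. For $\lambda\in\RR$, let $L_\lambda$ be the inverse image of $L$ by $t\mapsto\lambda t$. Then $\Phi_L(k_{\{\lambda x\}})$ is the inverse image of $L_\lambda$ by the linear form $\pr{x}{\cdot}$, and this inverse image functor is fully faithful. Hence
\begin{equation}\label{eq:orth}
\RHom(L_\lambda,L_\lambda)\simeq k,\qquad\RHom(L_\lambda,L_\mu)=0\quad(\lambda\ne\mu).
\end{equation}

An $\RR$-constructible complex on $\RR$ is a direct sum of shifts of constant sheaves on intervals (\cite{KS18}, Section 1). As $\mathrm{Hom}(L,L)=k$, we may assume after a shift that $L=k_J$ for an interval $J$. Since $L_0\ne0$, we have $0\in J$ and $L_0=k_\RR$.

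The vanishing of $\RHom(k_J,k_\RR)$ means that $R\Gamma_c(J;k)=0$, so $J$ is half-open. The vanishing of $\RHom(k_\RR,k_J)$ shows that $J$ is not closed in $\RR$. Thus $J$ is bounded and contains exactly one of its endpoints. If this endpoint were $0$, then $J/2$ would be open in $J$ and we would have $\mathrm{Hom}(L_2,L_1)\ne0$, contrary to \eqref{eq:orth}.
\end{proof}

\begin{oss}\label{rem:nogo}
No equivalence $D^b(k_V)\simeq D^b(k_{V^*})$ takes convolution to tensor product. Indeed, the sheaves $k_{\{x\}}$ are invertible for convolution and no two of them differ by a shift, while every $\otimes$-invertible object on $V^*$ is a shift of $k_{V^*}$.
\end{oss}

\section{Microlocal properties}\label{sec:micro}

\subsection{The microsupport}

Let $V$ be a real vector space of dimension $n\ge1$. Set
$$
\Omega_V=\{(x;\xi)\in T^*V\,;\,\pr{x}{\xi}\ne0\},
$$
and define a diffeomorphism $\chi:\Omega_V\to\Omega_{V^*}$ by
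\begin{equation}\label{eq:chi}
\chi(x;\xi)=\Big(\frac{\xi}{|\pr{x}{\xi}|}\,;\,-|\pr{x}{\xi}|\,x\Big).
\end{equation}
It preserves the canonical one-form, so it is a contact transformation.

\begin{teo}\label{thm:ss}
For $F\in D^b(k_V)$ we have
$$
\ms(\FF(F))\cap\Omega_{V^*}=\chi\big(\ms(F)\cap\Omega_V\big).
$$
\end{teo}

The proof rests on the next lemma, which is a known property of the Radon transform (cf.\ \cite{Ta08}, \cite{Ga17}). Let $\mathcal R(F)\in D^b(k_{V^*\times\RR})$ be the transform of $F$ by the constant sheaf on
$$
\{(x,y,t)\in V\times V^*\times\RR\,;\,\pr{x}{y}\le t\}.
$$
It is conic, and its restriction to $\{t=c\}$ is $\Phi_{(-\infty,c]}(F)$. We write $(y,t;\eta,\tau)$ for the points of $T^*(V^*\times\RR)$.

\begin{lem}\label{lem:radon}
We have $\ms(\mathcal R(F))\subset\{\tau\ge0\}$. A point $(y,t;\eta,\tau)$ with $\tau>0$ belongs to $\ms(\mathcal R(F))$ if and only if
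$$
(-\eta/\tau\,;\,y)\in\ms(F)\qquad\text{and}\qquad t\tau+\pr{\eta}{y}=0.
$$
\end{lem}

\begin{proof}
Let $\tilde F$ be the conic object on $V\times\RR$ obtained by taking the inverse image of $F$ by $(x,s)\mapsto x/s$ on $\{s>0\}$ and extending it by zero. The change of variables $x=sx'$ shows that $\tilde F^\wedge[1]$ is the inverse image of $\mathcal R(F)$ by $(y,\sigma)\mapsto(y,-\sigma)$.

By Theorem 5.5.5 of \cite{KS90}, the microsupport of the Fourier--Sato transform of a conic object is the image of its microsupport by $(x;\xi)\mapsto(\xi;-x)$. Therefore
$$
(y,t;\eta,\tau)\in\ms(\mathcal R(F))\iff(-\eta,\tau\,;\,y,-t)\in\ms(\tilde F).
$$
The first claim follows because $\tilde F$ is supported in $\{s\ge0\}$. The second follows from the formula for the microsupport of an inverse image by a submersion (Proposition 5.4.5 of \cite{KS90}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
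For $c=\pm1$, set $R_c=\Phi_{(-\infty,c]}(F)$. On $\{ct>0\}$, the conic object $\mathcal R(F)$ is the inverse image of $R_c$ by the submersion $(y,t)\mapsto y/|t|$. Hence
$$
(y;\eta)\in\ms(R_c)\iff\big(y,c\,;\,\eta,-c\pr{\eta}{y}\big)\in\ms(\mathcal R(F)).
$$
Let $(y;\eta)\in\Omega_{V^*}$. By Lemma \ref{lem:radon}, this point does not belong to $\ms(R_c)$ when $c\pr{\eta}{y}>0$. For the other value of $c$, it belongs to $\ms(R_c)$ if and only if
$$
\big(-\eta/|\pr{\eta}{y}|\,;\,y\big)\in\ms(F).
$$
Up to a positive factor in the covector, this point is $\chi^{-1}(y;\eta)$. The theorem now follows from \eqref{eq:triangle} and the triangle inequality for microsupports.
\end{proof}

\subsection{Specialization at infinity}

Let $E=E_1\times_Z\cdots\times_ZE_\ell$ be a product of vector bundles over a locally compact space $Z$. Denote by $\FF_\ell$ the composition of the $\ell$ partial slab transforms, one in each factor. It is an equivalence $D^+(k_E)\simeq D^+(k_{E^*})$, and its kernel is the constant sheaf on the set where $-1<\pr{x_i}{y_i}\le1$ for all $i$.

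Fix monomials $m_1,\dots,m_\ell$ in $t=(t_1,\dots,t_\ell)$, and set $B=(0,\infty)^\ell$. For both $E$ and $E^*$, let $j$ and $s$ be the embeddings induced by $B\subset\RR^\ell$ and $\{0\}\subset\RR^\ell$. Define $p:E\times B\to E$ and $p':E^*\times B\to E^*$ by
$$
p(x,t)=\big(m_i(t)\,x_i\big)_i,\qquad p'(y,t)=\big(m_i(t)^{-1}y_i\big)_i.
$$

\begin{df}
For $F\in D^+(k_E)$ and $G\in D^+(k_{E^*})$, we set
$$
\nu(F)=s^{-1}Rj_*p^{-1}F,\qquad\nu^\infty(G)=s^{-1}Rj_*p'^{-1}G.
$$
\end{df}

For $\ell=1$ and $m_1=t$, the functor $\nu^\infty$ is the analogue for ordinary sheaves of the smash functor of A.~D'Agnolo and M.~Kashiwara. They proved the counterpart of the following result for the enhanced Fourier transform (\cite{DK21}).

\begin{teo}\label{thm:phase}
For $F\in D^+(k_E)$ we have $\FF_\ell(\nu(F))\simeq\nu^\infty(\FF_\ell(F))$.
\end{teo}

\begin{proof}
We apply $\FF_\ell$ over the bases $Z\times B$ and $Z\times\RR^\ell$. By Proposition \ref{prop:funct} (i), it commutes with $s^{-1}$ and with $j^{-1}$. Being an equivalence over each base, it also commutes with the right adjoint $Rj_*$ of $j^{-1}$. Finally, the pairings $\pr{x_i}{y_i}$ are unchanged by the substitutions which define $p$ and $p'$. Hence $\FF_\ell\circ p^{-1}\simeq p'^{-1}\circ\FF_\ell$.
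\end{proof}

\begin{es}
Let $Z$ be a manifold, $\ell=1$ and $m_1=t$. Then $\nu$ is the specialization along the zero section. Since $\nu(F)$ is conic, Theorems \ref{thm:conic} and \ref{thm:phase} give
$$
\mu_Z(F)\simeq\nu^\infty(\FF(F))\qquad(F\in D^b(k_E)).
$$
More generally, for a family of the type considered in \cite{HP13} whose members are partial products of the $E_i$, the multi-specialization is the functor $\nu$ for suitable monomials. It is conic in each factor. Hence the multi-microlocalization of \cite{HPY} is $\nu^\infty\circ\FF_\ell$.
\end{es}

\section{The Weil representation}\label{sec:weil}

Throughout this section, $V$ is a real vector space of dimension $n\ge1$. We use the category $\TT(M)\subset D^b(k_{M\times\RR})$, the integral notation, and the functors $T_S$, $T$ and $\overline T$ of Subsection \ref{app:tam}.

\subsection{A homogeneous model}

For a vector space $U$ and weights $(\alpha,w)$, let $\TT^{\alpha,w}(U)$ be the full subcategory of $\TT(U)$ of objects which are conic for the action
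$$
\lambda\cdot(u,t)=(\lambda^\alpha u,\lambda^wt)\qquad(\lambda>0).
$$
Inverse images and proper direct images by equivariant maps preserve conic objects (Proposition 3.7.4 of \cite{KS90}). This applies to $T$ and $\overline T$, so Lemma \ref{lem:tam-inv} gives an equivalence
\begin{equation}\label{eq:weights}
T:\TT^{\alpha,w}(U)\xrightarrow{\ \sim\ }\TT^{w-\alpha,w}(U^*).
\end{equation}

\begin{lem}\label{lem:weight0}
The functor $F\mapsto F\boxtimes k_{[0,\infty)}$ is an equivalence from $D^b(k_V)$ to $\TT^{0,1}(V)$.
\end{lem}

\begin{proof}
The functor takes its values in $\TT^{0,1}(V)$. By Proposition 2.7.8 of \cite{KS90}, it is fully faithful, and its image consists of the objects supported in $\{t\ge0\}$ whose cohomology sheaves are locally constant on each $\{x\}\times[0,\infty)$.

Let $H\in\TT^{0,1}(V)$, and let $K$ be its restriction to a line $\{x\}\times\RR$. Then $K$ is constant on $(-\infty,0)$ and on $(0,\infty)$. The vanishing of $R\Gamma_c((-\infty,0);K)$ shows that $K$ is zero on $(-\infty,0)$. It follows that $R\Gamma_c([0,c);K)=0$ for $c>0$. We also have $R\Gamma_c((0,c];K)=0$ by \eqref{eq:halfopen}. Thus both restriction morphisms
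$$
K_0\longleftarrow R\Gamma([0,c];K)\longrightarrow K_c
$$
are isomorphisms, and $K$ is constant on $[0,c]$.
\end{proof}

Set
$$
\varphi(t)=t|t|/2,\qquad\kappa(u,t)=(u,\varphi(t)).
$$
Since $\varphi$ is an increasing homeomorphism of $\RR$, the functor $\kappa_*$ preserves $\TT(U)$. Since $\varphi(\lambda t)=\lambda^2\varphi(t)$ for $\lambda>0$, it induces an equivalence $\TT^{1,1}(U)\simeq\TT^{1,2}(U)$.

\begin{df}
For $F\in D^b(k_V)$, we set
$$
\Theta_V(F)=\kappa_*T\big(F\boxtimes k_{[0,\infty)}\big)\simeq\kappa_*\mathcal R(F).
$$
\end{df}

Thus $\Theta_V$ is the transform by the constant sheaf on $\{\varphi(\pr{x}{y})\le t\}$. By Lemma \ref{lem:weight0} and \eqref{eq:weights}, it is an equivalence
\begin{equation}\label{eq:theta}
\Theta_V:D^b(k_V)\xrightarrow{\ \sim\ }\TT^{1,2}(V^*).
\end{equation}
Now \eqref{eq:weights} also exchanges $\TT^{1,2}(V^*)$ and $\TT^{1,2}(V)$. The next theorem identifies the resulting functor on ordinary sheaves.

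\begin{teo}\label{thm:compare}
There is an isomorphism of functors $T\circ\Theta_V\simeq\Theta_{V^*}\circ\FF$.
\end{teo}

We first treat a computation in one variable. Consider the two objects of $\TT(\RR)$
$$
L_1=k_{\{(u,t)\,;\,\varphi(u)\le t\}},\qquad L_2=k_{(-1,1]\times[0,\infty)}.
$$

\begin{lem}\label{lem:onevar}
We have $T(L_1)\simeq\kappa_*T(L_2)$.
\end{lem}

\begin{proof}
Let $v$ be the variable dual to $u$. We repeatedly use the fact that the direct image of the constant sheaf by a proper map whose fibers are intervals is the constant sheaf on the image.

The object $T(L_2)$ is the proper direct image, along $u$, of the constant sheaf on $\{-1<u\le1,\ uv\le t\}$. Writing $(-1,1]=[-1,1]\setminus\{-1\}$, we see that it is the kernel of the surjection $k_{\{t\ge-|v|\}}\to k_{\{t\ge-v\}}$. Hence
$$
T(L_2)\simeq k_{\{v\le t<-v\}}.
$$

The object $T(L_1)$ is the proper direct image of the constant sheaf on $\{f_v(u)\le t\}$, where $f_v(u)=\varphi(u)+uv$. Set $c=\min(v,0)$. We have $f_v'(u)=|u|+v$. Therefore $f_v$ increases on $(-\infty,c]$, decreases on $[c,-c]$ and increases on $[-c,\infty)$, with
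$$
f_v(c)=c^2/2,\qquad f_v(-c)=-c^2/2.
$$
The fibers of the closed part $\{u\le c\}$ are closed half-lines, so this part contributes nothing. On the part $\{u\ge c\}$ the projection is proper, and its non-empty fibers are compact intervals. Removing $\{u=c\}$ from it, we find that $T(L_1)$ is the kernel of $k_{\{t\ge-c^2/2\}}\to k_{\{t\ge c^2/2\}}$. Hence
$$
T(L_1)\simeq k_{\{\varphi(v)\le t<\varphi(-v)\}},
$$
which is $\kappa_*T(L_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
For $L\in\{L_1,L_2\}$ and $F\in D^b(k_V)$, define $L\circ F\in\TT(V^*)$ by
$$
(L\circ F)(y,t)=\int_xF(x)\otimes L(\pr{x}{y},t).
$$
Then $L_1\circ F=\Theta_V(F)$ and $L_2\circ F=\FF(F)\boxtimes k_{[0,\infty)}$.

Let $m:V\times\RR\times\RR\to V\times\RR$ be the map $(x,v,t)\mapsto(vx,t)$. The object $Rm_!(F\boxtimes T(L))$ belongs to $\TT(V)$. By Lemma \ref{lem:tam-inv} we have $L\simeq\overline T\,T(L)[1]$. Therefore
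\begin{align*}
(L\circ F)(y,t)&\simeq\int_{x,v}F(x)\otimes T(L)\big(v,\,t+\pr{vx}{y}\big)\,[1]\\
&\simeq\overline T\big(Rm_!(F\boxtimes T(L))\big)(y,t)\,[1].
\end{align*}
Applying $T$ and using Lemma \ref{lem:tam-inv} again, we obtain
$$
T(L\circ F)\simeq Rm_!(F\boxtimes T(L))\,[1-n],
$$
functorially in $F$. The map $m$ does not change $t$, so $Rm_!$ commutes with $\kappa_*$. By Lemma \ref{lem:onevar},
$$
T\Theta_V(F)=T(L_1\circ F)\simeq\kappa_*T(L_2\circ F)=\Theta_{V^*}(\FF(F)).\qedhere
$$
\end{proof}

\subsection{The action of the symplectic group}

Let $W=T^*V^*=V^*\oplus V$, with points $(y,\eta)$. For $\gamma\in\GL(V)$, a quadratic form $q$ on $V^*$ and a symmetric isomorphism $\beta:V^*\to V$, consider the elements of $\Sp(W)$
\begin{gather*}
\hat\gamma(y,\eta)=({}^t\gamma^{-1}y,\ \gamma\eta),\qquad
n_q(y,\eta)=(y,\ \eta+dq(y)),\\
w_\beta(y,\eta)=(-\beta^{-1}\eta,\ \beta y).
\end{gather*}
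Set $W_0=\{(y,\eta)\in W\,;\,\pr{\eta}{y}\ne0\}$, and define a diffeomorphism
$$
\iota:\Omega_V\longrightarrow W_0,\qquad\iota(x;\xi)=\big(\xi,\ |\pr{x}{\xi}|\,x\big).
$$
The inverse image of $\pr{d\eta}{y}-\pr{\eta}{dy}$ by $\iota$ is $2|\pr{x}{\xi}|\,\pr{dx}{\xi}$. Thus $\iota$ identifies $\Omega_V/\RR^+$ with a dense open subset of the standard contact sphere of $W$.

We denote by $\mathcal A(V)$ the group of isomorphism classes of exact autoequivalences of $D^b(k_V)$, modulo shifts. For a compact convex set $K\subset V$, we write $h_K(y)=\max_{x\in K}\pr{x}{y}$.

\begin{teo}\label{thm:weil}
There is an injective homomorphism $\rho:\Sp(W)\to\mathcal A(V)$ with the following properties.
\begin{itemize}
\item[(i)] $\rho(\hat\gamma)=\gamma_*$ for $\gamma\in\GL(V)$.
\item[(ii)] $\rho(w_\beta)=\beta_*\circ\FF$.
\item[(iii)] Let $K$ be a compact convex set containing the origin, and let $q\ge0$. Up to a shift, $\rho(n_{-q/2})$ sends $k_K$ to $k_{K'}$, where $h_{K'}^2=h_K^2+q$.
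\item[(iv)] Let $g\in\Sp(W)$ and $p,p'\in\Omega_V$ satisfy $\iota(p')=g\,\iota(p)$. For every $F\in D^b(k_V)$ we have
$$
p\in\ms(F)\iff p'\in\ms(\rho(g)F).
$$
\end{itemize}
\end{teo}

The set $K'$ in (iii) is the $2$-sum, in the sense of W.~J.~Firey (\cite{Fi62}), of $K$ and the ellipsoid defined by $q$.

The construction uses generating functions. Let $\UU\subset\Sp(W)$ be the dense open set of those $g$ such that $g(0\oplus V)\cap(0\oplus V)=0$. Each $g\in\UU$ has a unique generating quadratic form
$$
S_g(y,y')=A_g(y)+B_g(y,y')+C_g(y'),
$$
where $A_g$ and $C_g$ are quadratic and $B_g$ is bilinear and non-degenerate. It is characterized by
$$
g(y,\eta)=(y',\eta')\iff\eta=-\partial_yS_g,\quad\eta'=\partial_{y'}S_g.
$$
The triple $(A_g,B_g,C_g)$ is a system of coordinates on $\UU$. We set $T_g=T_{S_g}$.

\begin{lem}\label{lem:compose}
For $g\in\UU$, the functor $T_g$ is an autoequivalence of $\TT^{1,2}(V^*)$. If $g$, $h$ and $hg$ belong to $\UU$, then the form $Q=C_g+A_h$ is non-degenerate and
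$$
T_h\circ T_g\simeq T_{hg}\,[-\mathrm{ind}\,Q],
$$
where $\mathrm{ind}\,Q$ is the number of negative eigenvalues of $Q$.
\end{lem}

\begin{proof}
The functor $T_g$ is the composition of four functors: the direct image by $(y,t)\mapsto(y,t+A_g(y))$, the functor $T$, the inverse image by a linear isomorphism $V^*\simeq V$, and the direct image by $(y,t)\mapsto(y,t+C_g(y))$. Each of them is an equivalence between categories $\TT^{1,2}$.

Consider the function $y'\mapsto S_g(y,y')+S_h(y',y'')$. Its critical points are the $y'$ for which there are $\eta,\eta',\eta''$ with $g(y,\eta)=(y',\eta')$ and $h(y',\eta')=(y'',\eta'')$. For $y=y''=0$, the condition $hg\in\UU$ forces $\eta=0$, hence $y'=0$. So $Q$ is non-degenerate, and the critical value is the generating form of $hg$. That is,
$$
S_g(y,y')+S_h(y',y'')=S_{hg}(y,y'')+Q\big(y'-l(y,y'')\big)
$$
for a linear map $l$. We make the change of variables $z=y'-l(y,y'')$ in the integral which defines $T_hT_g$, and integrate over $z$ by Lemma \ref{lem:gauss} (i).
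\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weil}]
Write $\Theta=\Theta_V$. For $g\in\UU$, let $\rho(g)$ be the class of $\Theta^{-1}T_g\Theta$. By Lemmas \ref{lem:compose} and \ref{lem:chunk}, $\rho$ extends to a homomorphism on $\Sp(W)$.

Let $T_{\hat\gamma}$ and $T_{n_q}$ be the direct images by the maps
$$
(y,t)\mapsto({}^t\gamma^{-1}y,\ t)\qquad\text{and}\qquad(y,t)\mapsto(y,\ t+q(y)).
$$
For $u\in\UU$ we have $S_{\hat\gamma u}(y,y')=S_u(y,{}^t\gamma y')$ and $S_{n_qu}(y,y')=S_u(y,y')+q(y')$. Hence $T_{\hat\gamma}T_u\simeq T_{\hat\gamma u}$ and $T_{n_q}T_u\simeq T_{n_qu}$. It follows that
\begin{equation}\label{eq:parabolic}
\rho(\hat\gamma)=\Theta^{-1}T_{\hat\gamma}\Theta,\qquad\rho(n_q)=\Theta^{-1}T_{n_q}\Theta.
\end{equation}

(i) The kernel of $\Theta$ depends only on $\pr{x}{y}$ and $t$, so $\Theta\circ\gamma_*\simeq T_{\hat\gamma}\circ\Theta$. In particular, $\rho(-1)$ is the antipodal map, which is not a shift. Every non-trivial normal subgroup of $\Sp(W)$ contains $-1$, so $\rho$ is injective.

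(ii) The generating form of $w_\beta$ is $\pr{\beta y'}{y}$. By Theorem \ref{thm:compare} and the symmetry of $\beta$,
\begin{align*}
(T_{w_\beta}\Theta F)(y',t)&\simeq(T\Theta F)(\beta y',t)\\
&\simeq(\Theta_{V^*}\FF F)(\beta y',t)\simeq\Theta(\beta_*\FF F)(y',t).
\end{align*}

(iii) Since $0\in K$, the minimum of $\varphi(\pr{x}{y})$ for $x\in K$ is $-h_K(-y)^2/2$. Hence $\Theta(k_K)$ is the constant sheaf on $\{t\ge-h_K(-y)^2/2\}$. The function $(h_K^2+q)^{1/2}$ is convex and positively homogeneous, so it is a support function. We conclude by \eqref{eq:parabolic}.

(iv) For $H\in\TT^{1,2}(V^*)$, set
$$
\Lambda(H)=\{(y,\eta)\in W\,;\,(y,\pr{\eta}{y}/2\,;\,-\eta,1)\in\ms(H)\}.
$$
On $\{t\ne0\}$ the map $\kappa$ is a diffeomorphism, and $d\varphi=|t|\,dt$. Therefore Lemma \ref{lem:radon} gives
\begin{equation}\label{eq:lambda}
\Lambda(\Theta F)\cap W_0=\iota\big(\ms(F)\cap\Omega_V\big).
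\end{equation}
Let us say that $g$ is \emph{good at} $P\in W$ if, for all $F$,
$$
P\in\Lambda(\Theta F)\iff gP\in\Lambda(\Theta\rho(g)F).
$$
If $u$ is good at $P$ and $h$ is good at $uP$, then $hu$ is good at $P$. By \eqref{eq:lambda}, we have to show that $g$ is good at $P$ whenever $P=(y,\eta)$ and $gP=(y',\eta')$ both lie in $W_0$.

By \eqref{eq:parabolic}, the elements $\hat\gamma$ and $n_q$ act on $\TT^{1,2}(V^*)$ through diffeomorphisms, and transporting covectors shows that they are good at every point. By (ii) and Theorem \ref{thm:ss}, $\rho(w_\beta)$ transforms microsupports in $\Omega_V$ by
$$
(x;\xi)\mapsto\big(\beta\xi/r\,;\,-r\beta^{-1}x\big),\qquad r=|\pr{x}{\xi}|.
$$
The image of this point by $\iota$ is $(-r\beta^{-1}x,\beta\xi)=w_\beta\,\iota(x;\xi)$. So $w_\beta$ is good at every point of $W_0$.

Every $u\in\UU$ can be written as $u=n_{C_u}\hat\gamma\,w_\beta\,n_{A_u}$ for some $\gamma$, and $\hat\gamma w_\beta$ preserves $W_0$. Hence $u$ is good at a point $P_1\in W$ as soon as $n_{A_u}P_1\in W_0$, or equivalently $n_{-C_u}uP_1\in W_0$. Since $y\ne0$ and $y'\ne0$, each of the two conditions
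$$
\pr{\eta}{y}+2A_u(y)\ne0,\qquad\pr{\eta'}{y'}-2C_h(y')\ne0
$$
defines a dense open subset of $\UU$. We can therefore write $g=hu$ with $u,h\in\UU$ satisfying them. Then $u$ is good at $P$ and $h$ is good at $uP$. Hence $g$ is good at $P$.
\end{proof}

\begin{oss}
Theorem \ref{thm:weil} concerns isomorphism classes of functors; we make no claim about higher coherences. The shifts cannot be discarded. They are given by the Maslov index in Lemma \ref{lem:compose}, and Theorem \ref{thm:inversion} shows that $(\beta_*\FF)^4\simeq[-2n]$, although $w_\beta^4=1$.
\end{oss}

\appendix
\section{Appendix}

\subsection{Tamarkin's category}\label{app:tam}

The results of this subsection are due to D.~Tamarkin (\cite{Ta08}, \cite{Ta15}); see also \cite{GS14}. For a manifold $M$, let $\TT(M)$ be the full subcategory of $D^b(k_{M\times\RR})$ of objects $H$ such that
$$
R\Gamma_c\big(\{m\}\times(-\infty,c);H\big)=0\qquad(m\in M,\ c\in\RR).
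$$
Passing to the inductive limit over $c$, we get $R\Gamma_c(\{m\}\times\RR;H)=0$, and hence also $R\Gamma_c(\{m\}\times[c,\infty);H)=0$.

We write inverse images as substitutions of variables, and $\int_z$ for the proper direct image which forgets the variable $z$. By base change and the projection formula, such integrals may be computed in any order and after any homeomorphic change of variables. For a continuous function $S$ on $M\times M'$ and $H\in\TT(M)$, set
$$
T_S(H)(m',t)=\int_mH\big(m,\ t-S(m,m')\big).
$$
Integrating first over $t$, one sees that $T_S(H)\in\TT(M')$. For a vector space $U$, the functors $T$ and $\overline T$ from $\TT(U)$ to $\TT(U^*)$ are $T_S$ for $S=\pr{u}{u^*}$ and for $S=-\pr{u}{u^*}$, respectively. Vector spaces are oriented once and for all.

\begin{lem}\label{lem:gauss}
Let $H\in\TT(M)$ and let $z$ range over $\RR^d$. We have the following functorial isomorphisms.
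\begin{itemize}
\item[(i)] For a non-degenerate quadratic form $Q$ on $\RR^d$,
$$
\int_zH(m,\,t-Q(z))\simeq H\,[-\mathrm{ind}\,Q].
$$
\item[(ii)] For a continuous map $\xi:M\to(\RR^d)^*$ with zero set $N$,
$$
\int_zH(m,\,t-\pr{z}{\xi(m)})\simeq H_{N\times\RR}\,[-d].
$$
\end{itemize}
\end{lem}

\begin{proof}
(i) We diagonalize $Q$ and integrate over one variable at a time, so we may assume $d=1$. Let $Q=z^2$. The integrals over $\{z>0\}$ and $\{z<0\}$ have stalks $R\Gamma_c(\{m\}\times(-\infty,t);H)=0$. Thus restriction to $\{z=0\}$ is an isomorphism.

Let $Q=-z^2$. The integrals over $\{z\le0\}$ and $\{z\ge0\}$ have stalks $R\Gamma_c(\{m\}\times[t,\infty);H)=0$. The first vanishing identifies the whole integral with the integral over $\{z>0\}$. The second identifies the latter with $H[-1]$.

(ii) At a point with $\xi(m)\ne0$, the stalk is $R\Gamma_c(\{m\}\times\RR;H)[1-d]=0$. Over the closed set $N\times\RR$ the integrand does not depend on $z$.
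\end{proof}

\begin{lem}\label{lem:tam-inv}
Let $U$ be a vector space of dimension $d$. Then $\overline T\,T$ and $T\,\overline T$ are isomorphic to $[-d]$ on $\TT(U)$.
\end{lem}

\begin{proof}
For $H\in\TT(U)$, we have
$$
\overline T\,T(H)(u',t)\simeq\int_u\int_{u^*}H\big(u,\ t-\pr{u-u'}{u^*}\big).
$$
We apply Lemma \ref{lem:gauss} (ii) with $M=U\times U$, for which $N$ is the diagonal. The other composition is treated in the same way.
\end{proof}

\subsection{Extension of a partial homomorphism}

The following lemma is a form of a lemma of A.~Weil (\cite{We64}).

\begin{lem}\label{lem:chunk}
Let $\UU$ be a dense open subset of a topological group $G$, and let $\rho$ be a map from $\UU$ to a group. Assume that $\rho(hg)=\rho(h)\rho(g)$ whenever $g,h,hg\in\UU$. Then $\rho$ extends to a homomorphism on $G$.
\end{lem}

\begin{proof}
Finitely many translates of $\UU$ always have a common point. For $g\in G$, choose $u$ with $u,gu\in\UU$, and set $\bar\rho(g)=\rho(gu)\rho(u)^{-1}$.

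Let $v$ be another choice. Take $w$ such that $w$, $gw$, $u^{-1}w$ and $v^{-1}w$ all lie in $\UU$. Then $\rho(gw)=\rho(gu)\rho(u^{-1}w)$ and $\rho(w)=\rho(u)\rho(u^{-1}w)$. Hence $u$ and $w$ give the same value, and likewise $v$ and $w$. So $\bar\rho$ is well defined, and by hypothesis it agrees with $\rho$ on $\UU$.

Finally, for $g,h\in G$, choose $u$ with $u,gu,hgu\in\UU$. Then
$$
\bar\rho(h)\bar\rho(g)=\rho(hgu)\rho(gu)^{-1}\rho(gu)\rho(u)^{-1}=\bar\rho(hg).\qedhere
$$
\end{proof}

\end{document}
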